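\documentclass[11pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\newcommand{\jj}{{\rm j}}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Tp}{\mathcal T}
\newcommand{\E}{\mathbf E}
\newcommand{\w}{\bm w}
\newcommand{\W}{\bm W}
\newcommand{\T}{\bm T}
\newcommand{\F}{\bm F}
\newcommand{\I}{\bm I}
\newcommand{\Rt}{\tilde{\bm R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal Properization for Block Processing of Improper-Complex Second-Order Cyclostationary Random Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

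\begin{abstract}
This paper determines how nearly proper a block of $MN$ samples of an improper-complex second-order cyclostationary (SOCS) random process can be made by a linear-conjugate linear (LCL) operator that uses only the cycle period $M$.
The asymptotic frequency shift (FRESH) properizer of Yeo and Cho is known to send the weak norm of the complementary covariance matrix to zero, for each fixed process and at an unspecified rate.
It is first shown that this norm is $\mathcal O(\sqrt{(\log N)/N})$ uniformly over all spectra with a given bound, and that no norm-preserving LCL operator has a better order.
The stronger requirement that every circularity coefficient be at most $\eps$ is then studied, for spectra between two positive bounds.
The minimum number of complex dimensions that must be discarded to meet it is shown to be
$(4/\pi^2+o(1))M\log N\log(1/\eps)$
as $N\to\infty$ and $\eps\to0$ with $\log\log(1/\eps)=o(\log N)$.
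The converse covers every LCL operator, and the limit is attained by the asymptotic FRESH properizer followed by a fixed projection.
Finite-block guarantees for an estimation problem and a detection problem are derived as applications.
\end{abstract}

\begin{IEEEkeywords}
Circularity coefficient, improper-complex random process, minimax converse, properization, second-order cyclostationarity, Toeplitz matrix
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{M}{any} algorithms for complex-valued signals assume a proper input, that is, one whose complementary covariance is zero \cite{NM}.
Pulse amplitude modulation, offset modulations, and signals subject to in-phase/quadrature imbalance violate this assumption, and their optimal second-order processing is linear-conjugate linear (LCL) \cite{SS}.
Such signals are often second-order cyclostationary (SOCS) as well.
When the whole time axis is observed, the impropriety of an SOCS random process can be removed exactly and invertibly by a frequency shift (FRESH) filter that depends only on the cycle period \cite{HC,YC}.

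For a block of $MN$ samples with cycle period $M$, the asymptotic FRESH properizer is proposed by Yeo and Cho in \cite{YC}.
Their main result \cite[Theorem~2]{YC} states that the complementary covariance matrix of its output tends to zero in the weak norm of \cite{Gray}, while the frequency-domain covariance matrix approaches a block matrix with diagonal blocks.
No rate is given, the convergence is for one process at a time, and it is not known from that work whether another operator does better.
Moreover, the weak norm is an average over all directions, so that some linear combinations of the outputs may remain strongly improper.

Several related quantitative results are available.
Block-circulant approximations have recently been quantified for correlations of finite range \cite{DAF,Thornton}.
Without such an assumption, the off-diagonal blocks of the discrete Fourier transform (DFT) of a Toeplitz matrix have low numerical rank \cite{MRT}.
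The closest result of this kind is in \cite{BKW}, where the Zolotarev bounds of \cite{BT} give an explicit $\eps$-rank of order $\log N\log(1/\eps)$.
The same product counts the intermediate eigenvalues of time-frequency localization operators.
For intervals, the asymptotic count is found in \cite{LW} and an explicit upper bound in \cite{KRD}; two-sided estimates for boxes and upper bounds for more general sets are given in \cite{KL}.
For an arbitrary fixed frequency set, a logarithmic lower bound on the associated entropy, with a constant depending on the set, is proved in \cite{FZ}.
In all of these works, the transform or the frequency set is prescribed.
They do not limit what can be achieved by an operator designed freely for each $N$ and $\eps$.

In this paper, that limit is determined.
First, the worst-case weak norm for the asymptotic FRESH properizer is shown to be of order $\sqrt{(\log N)/N}$, which is optimal among all norm-preserving LCL operators.
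Second, \emph{every} linear combination of the outputs is required to be proper within $\eps$.
It turns out that, for small $\eps$ and large $N$, no invertible operator can guarantee this.
The main result, Theorem~\ref{th:main}, shows that the number of dimensions that must be given up is
\begin{equation}\label{eq:law}
\Big(\frac4{\pi^2}+o(1)\Big)M\log N\,\log\frac1\eps ,
\end{equation}
and that trimming a fixed subspace from the output of the asymptotic FRESH properizer attains it.
The achievability proof adapts the rational approximation argument of \cite{BT,BKW}.
The principal contribution is the converse.
It shows that any successful operator implicitly separates a frequency set from its mirror image, and that every such separation costs at least \eqref{eq:law}, however irregular the set may be.

Section~II sets up the model.
Section~III constructs the trimmed properizer and analyzes its output, and Section~IV proves the converses.
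Applications are given in Section~V, and Section~VI concludes the paper.

Throughout, $N\ge4$ is even, $q\triangleq2M$, logarithms are natural, and $[t]_+\triangleq\max(t,0)$.
Conjugate, transpose, and Hermitian transpose are written $^*$, $^\Tp$, and $^\Hm$.
The Euclidean and operator norms are written $\|\cdot\|$, the Frobenius (Hilbert--Schmidt) norm $\|\cdot\|_F$, and the sum of the singular values $\|\cdot\|_*$.
The weak norm of an $m$-by-$m$ matrix is $|\bm A|\triangleq\|\bm A\|_F/\sqrt m$.
Frequencies lie in $[-\pi,\pi]$ with the endpoints identified, and frequency integrals and $L^r$ norms are taken with respect to $d\mu=d\theta/(2\pi)$.
The letter $C$ denotes a positive absolute constant that may change from line to line.

\section{LCL Block Operators}

In this section, the input class and the two measures of impropriety are defined, and the asymptotic FRESH properizer is described as a subspace of polynomials.

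\subsection{SOCS Random Processes with Bounded Spectra}

A zero-mean process $X[n]$ is SOCS with cycle period $M$ if $\E\{X[n]X[n']^*\}$ and $\E\{X[n]X[n']\}$ are unchanged when $M$ is added to both indexes.
Let $\bm u[t]\in\mathbb R^q$ list the real and imaginary parts of $\sqrt2X[tM],\dots,\sqrt2X[tM+M-1]$.
Then $X[n]$ is SOCS exactly when $\bm u[t]$ is wide-sense stationary.
The block $\bm x=(X[n])_{n=0}^{MN-1}$ is represented by $\bm u=(\bm u[t])_{t=0}^{N-1}\in\mathbb R^{qN}$.

\begin{definition}
A symbol is a bounded measurable $q$-by-$q$ Hermitian matrix function with $\F(-\theta)=\F(\theta)^*$.
The matrix $\T(\F)$ has the blocks $\int\F(\theta)e^{-\jj(t-t')\theta}d\mu$ for $0\le t,t'<N$.
For $0\le a<b$, the class $\cS(a,b)$ consists of the zero-mean SOCS processes for which $\E\{\bm u\bm u^\Tp\}=\T(\F)$ for all $N$, where $\F$ is a symbol with $a\I\preceq\F(\theta)\preceq b\I$.
\end{definition}

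Every such $\F$ is realized by a Gaussian process, and proper white noise of variance $\sigma^2$ has $\F=\sigma^2\I$.
A process belongs to some $\cS(0,b)$ if and only if $\|\E\{\bm u\bm u^\Tp\}\|$ is bounded in $N$.
This boundedness is already part of the asymptotic equivalences asserted in \cite[Theorem~2]{YC}, so that no smoothness or other new hypothesis is imposed.

A vector $\w=(\w_t)_{t=0}^{N-1}\in\mathbb C^{qN}$ is identified with the polynomial $\w(\theta)\triangleq\sum_t\w_te^{\jj t\theta}\in\mathbb C^q$, and matrices with $qN$ rows are treated column by column.
Then $\|\w\|^2=\int\|\w(\theta)\|^2d\mu$ and
\begin{equation}\label{eq:bilinear}
\w'^{\Tp}\T(\F)\w=\int\w'(-\theta)^\Tp\F(\theta)\w(\theta)\,d\mu .
\end{equation}

\subsection{LCL Block Operators and Measures of Impropriety}

Every LCL operator with $m$ outputs has the form $\bm y=\W^\Hm\bm u$ with $\W\in\mathbb C^{qN\times m}$.
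The covariance and complementary covariance matrices of $\bm y$ are $\bm R_{\bm y}=\W^\Hm\T(\F)\W$ and $\Rt_{\bm y}=(\W^\Tp\T(\F)\W)^*$.
The measure of impropriety used in \cite{YC} is $|\Rt_{\bm y}|$.
The following one controls every direction.

\begin{definition}\label{def:d}
A zero-mean random vector $\bm y$ is $\eps$-proper if $|\E\{(\bm c^\Hm\bm y)^2\}|\le\eps\,\E\{|\bm c^\Hm\bm y|^2\}$ for every $\bm c$.
For $0<a<b$, the properization loss $d(N,\eps)$ is the minimum of $MN-m$ over all $m\ge0$ and all $\W$ of full column rank $m$ whose output is $\eps$-proper for every input in $\cS(a,b)$.
\end{definition}

By the Takagi factorization, a complex symmetric matrix satisfies $\|\bm A\|=\max_{\|\bm c\|=1}|\bm c^\Tp\bm A\bm c|$.
Thus $\eps$-propriety means that all circularity coefficients \cite{SS}, i.e., the singular values of $\bm R_{\bm y}^{-1/2}\Rt_{\bm y}(\bm R_{\bm y}^{-1/2})^\Tp$, are at most $\eps$.
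Note that $\W$ in Definition~\ref{def:d} may depend on $M,N,\eps,a$, and $b$ in any way.

\begin{definition}
An LCL operator is isometric if $[\W\ \ \W^*]$ has orthonormal columns.
Its frequency profile is $p(\theta)\triangleq\|\W(\theta)\|_F^2/(qN)$.
\end{definition}

For $m=MN$, the isometric operators are exactly those with $\|\bm y\|=\|\bm x\|$ for all $\bm x$.
The profile is a nonnegative trigonometric polynomial of degree less than $N$.
Bessel's inequality and Parseval's relation give
\begin{equation}\label{eq:profile}
p(\theta)+p(-\theta)\le1\qquad\text{and}\qquad\int\big(1-p(\theta)-p(-\theta)\big)d\mu=\frac{MN-m}{MN}.
\end{equation}

Let $\bm\Phi$ be the centered DFT matrix, with entries $(MN)^{-1/2}e^{-\jj\omega_l(l'-c)}$ for $1\le l,l'\le MN$, where $c=(MN+1)/2$ and $\omega_l=2\pi(l-c)/(MN)$.
The asymptotic FRESH properizer \cite[Section~III-A]{YC} lists, in a fixed order, the entries $[\bm\Phi\bm x]_l$ and $[\bm\Phi\bm x^*]_l$ with $l=(i-1)N+n$, $1\le i\le M$, and $N/2<n\le N$, and multiplies this list by $\bm\Phi^\Hm$.
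Define $\theta_n\triangleq(2n-1)\pi/N$ and
\[
\cV\triangleq\{\w\in\mathbb C^{qN}:\w(-\theta_n)=\bm0\text{ for }1\le n\le N/2\}.
\]

\begin{lemma}\label{lem:fresh}
The asymptotic FRESH properizer is isometric.
The column space of its matrix $\W$ is $\cV$ for even $M$ and $\cV^*$ for odd $M$.
\end{lemma}

\begin{IEEEproof}
Up to a unimodular factor, $[\bm\Phi\bm x]_l$ equals
\[
\frac1{\sqrt M}\sum_{r=0}^{M-1}e^{-\jj\omega_lr}\,\frac1{\sqrt N}\sum_{t=0}^{N-1}X[tM+r]e^{-\jj M\omega_lt},
\]
and $M\omega_l\equiv\theta_n-\pi M$ modulo $2\pi$, independently of $i$.
For fixed $n$, the outer sums for $i=1,\dots,M$ form a unitary transform.
The same holds for $\bm x^*$.
Hence the output is a unitary image of the vectors $N^{-1/2}\sum_t\bm u[t]e^{-\jj\theta t}$, where $\theta$ ranges over $-\theta_1,\dots,-\theta_{N/2}$ for even $M$ and over $\theta_1,\dots,\theta_{N/2}$ for odd $M$.
Both claims now follow from the orthogonality of the $N$ exponentials with frequencies $\pm\theta_1,\dots,\pm\theta_{N/2}$.
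\end{IEEEproof}

\section{Trimmed FRESH Properizer}

In this section, almost all of the impropriety left by the asymptotic FRESH properizer is shown to lie in a small subspace that does not depend on the spectrum.
Let
\[
\ell\triangleq\frac2{\pi^2}\log(3N).
\]

\subsection{Construction of Trimmed FRESH Properizer}

The following bound on Zolotarev numbers is proved for intervals in \cite[Section~3]{BT} and transferred to circular arcs in \cite[Section~2.3]{BKW}.
Let $E_1=\{e^{\jj t}:\beta_0\le t\le2\pi-\beta_0\}$ and $E_2=\{e^{\jj t}:|t|\le\alpha_0\}$, where $0<\alpha_0<\beta_0\le\pi-\alpha_0$.
Then
\begin{equation}\label{eq:zolo}
\inf_r\frac{\sup_{E_1}|r|}{\inf_{E_2}|r|}\le4\exp\Big(-\frac{\pi^2k}{2\log(4\gamma_0)}\Big),\qquad
\gamma_0=\frac{\sin((\beta_0+\alpha_0)/2)}{\sin((\beta_0-\alpha_0)/2)},
\end{equation}
where $r$ ranges over the quotients of polynomials of degree at most $k$.

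\begin{lemma}\label{lem:trim}
For every integer $0\le k<N/2$, there is a subspace $\cV_k\subset\cV$ of dimension $MN-2Mk$ such that
\[
\int_{-\pi}^0\|\w(\theta)\|^2d\mu\le(4e^{-k/\ell})^2\|\w\|^2,\qquad\forall\w\in\cV_k .
\]
\end{lemma}

\begin{IEEEproof}
The case $k=0$ is trivial.
For $k\ge1$, use \eqref{eq:zolo} with $\beta_0=\pi/2$ and $\alpha_0=\pi/2-\pi/N$, so that $4\gamma_0=4\cot(\pi/(2N))<3N$.
After a rotation, we obtain $r=P/Q$ with $\deg P,\deg Q\le k$ such that $Q(z)\ne0$, $P(z_n)\ne0$, and $|r(z)/r(z_n)|\le4e^{-k/\ell}$ for all $z$ in the closed lower half circle and all $z_n=e^{\jj\theta_n}$, $1\le n\le N/2$.

By Lagrange interpolation, each $\w\in\cV$ can be written, with $z=e^{\jj\theta}$, as
\[
\w(\theta)=(z^N+1)\sum_{n=1}^{N/2}\frac{\bm c_n}{z-z_n},\qquad\|\w\|^2=N\sum_n\|\bm c_n\|^2 .
\]
Impose the $qk$ scalar conditions $\sum_n\bm c_nz_n^i/P(z_n)=\bm0$ for $0\le i<k$, and let $\cV_k$ be a subspace of solutions of the stated dimension.
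The quotient $(Q(z)P(z')-P(z)Q(z'))/(z-z')$ is a polynomial in $z'$ of degree less than $k$.
Therefore $\sum_n\bm c_n(1-r(z)/r(z_n))/(z-z_n)=\bm0$.
It follows that $\w(\theta)=r(z)\hat\w(\theta)$ on the lower half circle, where $\hat\w\in\cV$ has the coefficients $\bm c_n/r(z_n)$.
Since $\|\hat\w\|\le\|\w\|\max_n|1/r(z_n)|$, the bound holds.
\end{IEEEproof}

\begin{definition}
Let $\bm y=\W^\Hm\bm u$ be the output of the asymptotic FRESH properizer.
The trimmed FRESH properizer of order $k$ outputs $\bm z=\bm U_k^\Hm\bm y$, where the columns of $\W\bm U_k$ form an orthonormal basis of $\cV_k$ for even $M$ and of $\cV_k^*$ for odd $M$.
\end{definition}

Note that $\bm U_k$ has orthonormal columns and depends only on $M$, $N$, and $k$.

\subsection{Second-Order Properties of Output of Trimmed FRESH Properizer}

\begin{theorem}\label{th:ach}
For every input in $\cS(a,b)$ and every integer $0\le k<N/2$, the trimmed output satisfies
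\begin{equation}\label{eq:strong}
\|\Rt_{\bm z}\|\le(b-a)\min\{1/2,\,4e^{-k/\ell}\},
\end{equation}
and the output of the asymptotic FRESH properizer satisfies
\begin{equation}\label{eq:weak}
|\Rt_{\bm y}|\le(b-a)\sqrt{\frac{\log(3N)}N}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Conjugating the output changes neither norm, so that we may work with $\cV_k$.
Let $\w,\w'\in\cV_k$ be unit vectors.
Since $\w'^\Tp\w=0$, the symbol in \eqref{eq:bilinear} may be replaced by $\F-\frac{a+b}2\I$, which gives
\[
|\w'^\Tp\T(\F)\w|\le\frac{b-a}2\int\|\w'(-\theta)\|\,\|\w(\theta)\|\,d\mu .
\]
The integral is at most $1$.
By Lemma~\ref{lem:trim} and the Cauchy--Schwarz inequality, each half circle contributes at most $4e^{-k/\ell}$ to it.
This proves \eqref{eq:strong}.

The matrix $\Rt_{\bm y}-\bm U_k\Rt_{\bm z}\bm U_k^\Tp$ has rank at most $4Mk$.
Hence the $(4Mk+1)$th singular value of $\Rt_{\bm y}$ is bounded by the right side of \eqref{eq:strong}.
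Comparing the sum over $k$ with an integral, we obtain
\[
\|\Rt_{\bm y}\|_F^2\le M(b-a)^2\sum_{k\ge0}\min\{1,64e^{-2k/\ell}\}\le M(b-a)^2\big(1+(\log8+\tfrac12)\ell\big).
\]
The last factor is at most $1+0.53\log(3N)\le\log(3N)$, which proves \eqref{eq:weak}.
\end{IEEEproof}

The singular value estimate in this proof is a block analogue of the rank bound in \cite{BKW}.
The uniform rate \eqref{eq:weak} cannot be obtained from the diagonal approximation in \cite[Proposition~1]{YC}, because that approximation has no uniform rate.
Indeed, for $\F(\theta)=(\frac{a+b}2+\frac{b-a}2\cos(N\theta/2))\I$, the masked matrix there is $\frac{a+b}2\I$, and its error in the weak norm is $(b-a)/4$ for every $N$.

\section{Optimality among All LCL Block Operators}

In this section, both bounds of Theorem~\ref{th:ach} are matched by converses.
Both proofs use a folding argument, which is an elementary form of the classical two-point rearrangement.
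For all $\theta,\theta'\in(-\pi,\pi)$, the addition formula gives
\begin{equation}\label{eq:fold}
\Big|\sin\frac{\theta-\theta'}2\Big|\le\sin\frac{|\theta|+|\theta'|}2 .
\end{equation}
Moreover, suppose that $\cA$ and $\cB=-\cA$ are disjoint and that $\cG$ is the complement of their union.
Then $\theta\mapsto|\theta|$ maps each of $\cA$ and $\cB$ bijectively onto $(0,\pi)\setminus\cG$ and preserves measure.

\subsection{Converse for Weak Norm}

\begin{theorem}\label{th:weak}
For every isometric LCL operator with $MN$ outputs, there is an input in $\cS(a,b)$ for which
\[
|\Rt_{\bm y}|\ge\frac{b-a}{4\pi}\sqrt{\frac{\log N}N}.
\]
\end{theorem}

\begin{IEEEproof}
For a real orthogonal matrix $\bm O$ and an integer $|k|<N$, consider the symbol
\[
\F(\theta)=\frac{a+b}2\I+\frac{b-a}4\big(\bm Oe^{\jj k\theta}+\bm O^\Tp e^{-\jj k\theta}\big),
\]
which lies between $a\I$ and $b\I$.
With $\bm\Gamma(\theta)=\W(-\theta)^\Tp\bm O\W(\theta)$, we have $\Rt_{\bm y}^*=\frac{b-a}4\int(\bm\Gamma+\bm\Gamma^\Tp)e^{\jj k\theta}d\mu$.
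Choose $\bm O$ uniformly among the signed permutation matrices.
Its entries are uncorrelated with variance $1/q$, so that
\[
\E\|\bm\Gamma+\bm\Gamma^\Tp\|_F^2=\frac2q\Big(\|\W(\theta)\|_F^2\|\W(-\theta)\|_F^2+\|\W(-\theta)\W(\theta)^\Hm\|_F^2\Big)\ge2qN^2p(\theta)p(-\theta).
\]
Here $p(-\theta)=1-p(\theta)$ by \eqref{eq:profile}, and $\bm\Gamma$ has degree less than $N$.
By Parseval's relation over the $2N-1$ values of $k$, some pair $(\bm O,k)$ satisfies
\begin{equation}\label{eq:avg}
|\Rt_{\bm y}|^2\ge\frac{(b-a)^2}8\int p(1-p)\,d\mu\ge\frac{(b-a)^2}{16}\int\min\{p,1-p\}\,d\mu .
\end{equation}

From each pair $\pm\theta$, place a point with $p\ge1/2$ in $\cA$, choosing the positive one in a tie, and let $\cB=-\cA$.
Let $\T_\cA$ and $\T_\cB=\I-\T_\cA$ be the $N$-by-$N$ Toeplitz matrices of the two indicator functions, and let $\bm\Pi=\W\W^\Hm$.
Both $\T_\cA$ and $\T_\cB$ dominate $\T_\cA\T_\cB$.
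Thus
\[
N\!\int\min\{p,1-p\}\,d\mu=\frac1q\tr\big(\bm\Pi(\T_\cB\otimes\I_q)+(\I-\bm\Pi)(\T_\cA\otimes\I_q)\big)\ge\tr(\T_\cA\T_\cB).
\]
This trace is the quantity studied in \cite{FZ}; a bound uniform in $\cA$ is needed here.
Let $c_k$ be the Fourier coefficients of the indicator of $\cA$, and let $P_N(t)=\sum_ke^{-|k|/N}e^{\jj kt}$ be the Poisson kernel.
Then
\[
\tr(\T_\cA\T_\cB)=\sum_k\min\{|k|,N\}|c_k|^2\ge N\sum_k(1-e^{-|k|/N})|c_k|^2=N\iint_{\cA\times\cB}P_N(\theta-\theta').
\]
Since $P_N(t)$ decreases with $|\sin(t/2)|$, folding shows that the last integral is smallest for $\cA=(0,\pi)$.
For that set, $|c_k|=1/(\pi|k|)$ when $k$ is odd.
Using $1-e^{-t}\ge t/(1+t)$, we get
\[
\tr(\T_\cA\T_\cB)\ge\frac2{\pi^2}\sum_{k=1,3,\dots}\frac N{k(N+k)}\ge\frac{\log(N+1)}{\pi^2}.
\]
Substitution into \eqref{eq:avg} completes the proof.
\end{IEEEproof}

\subsection{Frequency Separation Forced by Propriety}

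The next lemma shows that an $\eps$-properizer must have little energy at $\theta$ whenever its profile is appreciable at $-\theta$.
From here to the end of this section, $0<a<b$ and
\[
\eta\triangleq3\eps\,\frac{b+a}{b-a}<1 .
\]
We use Bernstein's inequality $\|g'\|_{L^r}\le N\|g\|_{L^r}$, $r\in\{1,\infty\}$, for trigonometric polynomials of degree at most $N$.
Its proof by the Riesz interpolation formula \cite[Ch.~X]{Zyg} applies to vector-valued polynomials.

\begin{lemma}\label{lem:sep}
Suppose that an LCL operator of full column rank $m\ge1$ has an $\eps$-proper output for every input in $\cS(a,b)$.
Then there is an isometric operator with $m$ outputs whose profile satisfies, for every $\w$ in its column space and every $\vartheta$,
\begin{equation}\label{eq:sep}
\int p(-\theta)^2\|\w(\theta)\|^2d\mu\le(50\eta)^2\|\w\|^2\qquad\text{and}\qquad p(\vartheta)^2p(-\vartheta)\le(50\eta)^2 .
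\end{equation}
\end{lemma}

\begin{IEEEproof}
First, the operator is made isometric.
The hypothesis depends only on the column space, so that we may represent the operator by $\W_0$ with $\W_0^\Hm\W_0=\I$.
The choice $\F=a\I$ gives $\|\W_0^\Tp\W_0\|\le\eps$.
Hence the real matrix $\bm Q=\sqrt2[\operatorname{Re}\W_0\ \ \operatorname{Im}\W_0]$, which is $[\W_0\ \ \W_0^*]$ times a unitary matrix, has its squared singular values in $[1-\eps,1+\eps]$.
Define $\W$ by $\sqrt2[\operatorname{Re}\W\ \ \operatorname{Im}\W]=\bm Q(\bm Q^\Tp\bm Q)^{-1/2}$.
Then $\W$ is isometric and $\|\W-\W_0\|\le\eps$.

Let $\bm H$ be a symbol with $\|\bm H(\theta)\|\le1$.
Applying the hypothesis to $\frac{a+b}2\I\pm\frac{b-a}2\bm H$ and subtracting gives $|\w^\Tp\T(\bm H)\w|\le\eps\frac{b+a}{b-a}\|\bm c\|^2$ for $\w=\W_0\bm c$.
Replacing $\W_0$ by $\W$ changes the left side by at most $2\eps\|\bm c\|^2$.
Thus $|\w^\Tp\T(\bm H)\w|\le\eta\|\w\|^2$ on the column space $\mathcal W$ of $\W$.

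Second, the symbol is eliminated.
For $\w'=\w$, the integrand in \eqref{eq:bilinear} is even.
On $(0,\pi)$, write the contraction $\w(-\theta)^*\w(\theta)^\Hm/(\|\w(-\theta)\|\|\w(\theta)\|)$ as $\bm H_1+\jj\bm H_2$ with Hermitian contractions $\bm H_1,\bm H_2$, and extend these to symbols.
This gives
\begin{equation}\label{eq:diag}
\int\|\w(\theta)\|\|\w(-\theta)\|\,d\mu\le2\eta\|\w\|^2,\qquad\forall\w\in\mathcal W .
\end{equation}
Denote the integrand by $\Psi_{\w}(\theta)$.
For unit vectors $\w,\w'\in\mathcal W$, put $s_1=\|\w'(\theta)\|\|\w(-\theta)\|$ and $s_2=\|\w(\theta)\|\|\w'(-\theta)\|$.
Since $s_1s_2=\Psi_{\w}\Psi_{\w'}$, we have $\min\{s_1,s_2\}\le(\Psi_{\w}+\Psi_{\w'})/2$.
By polarization,
\[
|s_1-s_2|\le\|\w'(\theta)\w(-\theta)^\Tp+\w(\theta)\w'(-\theta)^\Tp\|_F\le(\Psi_{\w+\w'}+\Psi_{\w-\w'})/2 .
\]
Adding these bounds and using \eqref{eq:diag} yields $\int s_1d\mu\le6\eta$.

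Third, this integral is sampled.
Let $\vartheta_i=\vartheta+2\pi i/N$ for $0\le i<N$, and let $\bm g(\theta)=\w'(\theta)\w(-\theta)^\Tp$.
Comparing each sample with the mean over its grid cell gives $N^{-1}\sum_i\|\bm g(\vartheta_i)\|_F\le\int\|\bm g\|_Fd\mu+\frac{2\pi}N\int\|\bm g'\|_Fd\mu$.
By Bernstein's inequality and $6(1+2\pi)<50$, all $\w,\w'\in\mathcal W$ satisfy
\begin{equation}\label{eq:sample}
\frac1N\sum_i\|\w'(\vartheta_i)\|\|\w(-\vartheta_i)\|\le50\eta\|\w'\|\|\w\| .
\end{equation}

Finally, $\w'$ is chosen at random.
Let $\bm e_i$ be a leading left singular vector of $\W(\vartheta_i)$, and define $\bm k_i\in\mathbb C^{qN}$ by $\bm k_i^\Hm\w=N^{-1/2}\bm e_i^\Hm\w(\vartheta_i)$ for all $\w$.
The $\bm k_i$ are orthonormal, and $\bm k_i^\Hm\W\W^\Hm\bm k_i\ge p(\vartheta_i)$.
For $c_i\ge0$ and independent uniform signs $\xi_i$, set $\w'=\W\W^\Hm\sum_i\xi_ic_i\bm k_i$.
Then $\|\w'\|\le\|\bm c\|$ and
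\[
\E\|\w'(\vartheta_i)\|\ge\sqrt N\,|\E\{\xi_i\bm k_i^\Hm\w'\}|\ge\sqrt N\,c_i\,p(\vartheta_i).
\]
Take expectations in \eqref{eq:sample} with $c_i=p(\vartheta_i)\|\w(-\vartheta_i)\|$ to obtain
\[
\frac1N\sum_ip(\vartheta_i)^2\|\w(-\vartheta_i)\|^2\le(50\eta)^2\|\w\|^2 .
\]
Averaging over $\vartheta$ gives the first bound in \eqref{eq:sep}.
The term $i=0$ gives the second, because some unit $\w\in\mathcal W$ has $\|\w(-\vartheta)\|^2\ge Np(-\vartheta)$.
\end{IEEEproof}

\subsection{Coupling between a Frequency Set and Its Mirror Image}

Let $\mathcal P_N$ be the span of $1,e^{\jj\theta},\dots,e^{\jj(N-1)\theta}$.
The next lemma shows that the projection onto a weighted copy of $\mathcal P_N$ couples a set to its mirror image, with squared Frobenius norm at least about $\pi^{-2}\log N$.
The coupling is certified by a test operator with small $\|\cdot\|_*$, so that it cannot be caused by a large number of tiny singular values.
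Integral operators on $L^2(\mu)$ are identified with their kernels, and $\langle K,Y\rangle\triangleq\iint K(\theta,\theta')Y(\theta,\theta')^*$.

Three classical facts are used.
Let $v$ be real and Lipschitz, with Fourier coefficients $v_k$ and conjugate function $\tilde v$.
Let $\varphi_n$ be the orthonormal polynomials for $e^vd\mu$, with leading coefficients $1/\sigma_n>0$.
\begin{enumerate}
\item (Szeg\H o's theorem and its strong form \cite[Chs.~2 and 6]{Simon}.) The numbers $\sigma_n^2e^{-v_0}$ decrease to $1$, and their product over $n\ge0$ is $\exp(\sum_{k\ge1}k|v_k|^2)$.
\item (Christoffel--Darboux formula \cite[Section~2.2]{Simon}.) With $\varphi^\#(\theta)=e^{\jj N\theta}\varphi_N(\theta)^*$,
\[
\sum_{n<N}\varphi_n(\theta)\varphi_n(\theta')^*=\frac{\varphi^\#(\theta)\varphi^\#(\theta')^*-\varphi_N(\theta)\varphi_N(\theta')^*}{1-e^{\jj(\theta-\theta')}} .
\]
\item (M.~Riesz's inequality \cite[Ch.~VII]{Zyg}.) $\|\tilde g\|_{L^r}\le C(r-1)^{-1}\|g\|_{L^r}$ for $1<r\le2$.
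\end{enumerate}

\begin{lemma}\label{lem:test}
Let $R\ge\log N\ge2$ and $\delta\triangleq R^5/N\le1/2$.
Let $\cA$ and $\cB=-\cA$ be disjoint measurable sets, and let the complement $\cG$ of their union satisfy $\mu(\cG)\le R/N$.
Let $v$ and $\chi$ be real periodic functions with Lipschitz constant at most $RN$, whose derivatives vanish almost everywhere outside $\cG$.
Assume that $0\le\chi\le1$, $\chi=1$ on $\cA$, and $\chi=0$ on $\cB$.
If $K$ is the orthogonal projection onto $e^{v/2}\mathcal P_N$, then there is a kernel $Y$ supported on $\cA\times\cB$ with
\begin{equation}\label{eq:test}
\|Y\|_*\le C\log\frac1\delta\qquad\text{and}\qquad2\operatorname{Re}\langle K,Y\rangle-\|Y\|_F^2\ge\frac1{\pi^2}\log\frac1\delta-C .
\end{equation}
\end{lemma}

\begin{IEEEproof}
First, $K$ is approximated.
Let $h=e^{(v+\jj\tilde v)/2}$, the boundary value of a bounded analytic function equal to $e^{v_0/2}$ at the origin.
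Unimodular multipliers preserve supports and norms, so that we may take $K$ to be the projection onto $h\mathcal P_N$.
We have $\|v'\|_{L^1}\le R^2$ and $\|v'\|_{L^2}^2\le R^3N$.
Splitting the sum at $k=N$ gives
\[
\sum_{k\ge1}k|v_k|^2\le R^4(1+\log N)+R^3\le3R^5 .
\]
By fact 1), $\sigma_N^2e^{-v_0}\le e^{3\delta}$.
The function $\gamma\triangleq h\varphi^\#$ has unit $L^2$ norm and, by analyticity, mean $e^{v_0/2}/\sigma_N$.
Consequently,
\begin{equation}\label{eq:gamma}
\|\gamma-1\|_{L^2}^2\le2-2e^{-3\delta/2}\le3\delta .
\end{equation}
Put $\zeta(\theta)=e^{\jj(N\theta+\tilde v(\theta))}$ and $\omega(\theta,\theta')=1-\zeta(\theta)\zeta(\theta')^*$.
Since $h\varphi_N=\zeta\gamma^*$, fact 2) gives
\begin{equation}\label{eq:K}
K(\theta,\theta')=\frac{\omega(\theta,\theta')+\Delta(\theta,\theta')}{1-e^{\jj(\theta-\theta')}},\qquad|\Delta(\theta,\theta')|\le2|\gamma(\theta)\gamma(\theta')^*-1| .
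\end{equation}

Second, the test kernel is defined.
Let
\[
\kappa(\theta,\theta')=\frac1{4\sin^2((|\theta|+|\theta'|)/2)},\qquad\cJ=\{\theta:\delta\le|\tan(\theta/2)|\le1/\delta\},
\]
and $\mathcal D=(\cA\cap\cJ)\times(\cB\cap\cJ)$.
Set $Y=(1-e^{-\jj(\theta-\theta')})\kappa\omega$ on $\mathcal D$ and $Y=0$ elsewhere.
With $\rho(\theta)=\min\{|\theta|,\pi-|\theta|\}$, we have $\rho\ge\delta$ on $\cJ$ and $\kappa\le C(\rho(\theta)+\rho(\theta'))^{-2}$.
Thus
\begin{equation}\label{eq:kappa}
\int\kappa(\theta,\theta')d\mu(\theta')\le\frac C{\rho(\theta)},\qquad\int_\cJ\frac{d\mu}{\rho^2}\le\frac C\delta,\qquad\|\kappa\|_{L^2(\cJ\times\cJ)}\le\frac C\delta .
\end{equation}
Expand $\gamma(\theta)\gamma(\theta')^*-1$ into two terms linear in $\gamma-1$ and one product term.
By \eqref{eq:gamma}, \eqref{eq:kappa}, and the Cauchy--Schwarz inequality, the modulus of each term has integral at most $C$ against $\kappa$ on $\mathcal D$.
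Hence \eqref{eq:K} gives $\operatorname{Re}\langle K,Y\rangle\ge\iint_{\mathcal D}|\omega|^2\kappa-C$.
By \eqref{eq:fold}, $\|Y\|_F^2\le\iint_{\mathcal D}|\omega|^2\kappa$.
Therefore
\begin{equation}\label{eq:two}
2\operatorname{Re}\langle K,Y\rangle-\|Y\|_F^2\ge2\iint_{\mathcal D}\kappa-2\Big|\iint_{\mathcal D}\zeta(\theta)\zeta(\theta')^*\kappa\Big|-C .
\end{equation}

Third, the two integrals in \eqref{eq:two} are estimated.
Folding maps $\mathcal D$ onto $((\cJ\cap(0,\pi))\setminus\cG)^2$ and leaves $\kappa$ unchanged.
By \eqref{eq:kappa}, the removal of $\cG$ costs at most $C\mu(\cG)/\delta\le C$.
The substitution $\xi=\tan(\theta/2)$ then gives
\begin{equation}\label{eq:mainterm}
2\iint_{\mathcal D}\kappa\ge\frac1{2\pi^2}\int_\delta^{1/\delta}\!\!\int_\delta^{1/\delta}\frac{d\xi\,d\xi'}{(\xi+\xi')^2}-C=\frac1{\pi^2}\log\frac{\delta+1/\delta}2-C .
\end{equation}
For the oscillatory integral, apply fact 3) to $v'$ with $1/r=1-1/\log N$.
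Since $\|v'\|_{L^r}\le RN(R/N)^{1/r}\le eR^2$, the absolutely continuous function $\tilde v$ satisfies $\|\tilde v'\|_{L^1}\le CR^3$.
For every interval $\mathcal I$, integration by parts against $e^{\jj N\theta}$ now yields
\[
\Big|\int_{\mathcal I\cap\cA}\zeta\,d\mu\Big|\le\mu(\cG)+\Big|\int_{\mathcal I}\chi\zeta\,d\mu\Big|\le\frac{R+1+\|\chi'\|_{L^1}+\|\tilde v'\|_{L^1}}N\le C\delta .
\]
For fixed $\theta'$, the set $\cJ$ splits into at most four intervals on which $\kappa(\cdot,\theta')$ is monotone and bounded by $C/\rho(\theta')^2$.
By the second mean value theorem, $|\int_{\cA\cap\cJ}\zeta\,\kappa(\cdot,\theta')\,d\mu|\le C\delta/\rho(\theta')^2$.
Integrating over $\theta'\in\cJ$ shows that the oscillatory integral is at most $C$.
Together with \eqref{eq:two} and \eqref{eq:mainterm}, this proves the second bound in \eqref{eq:test}.

Finally, $\|Y\|_*$ is bounded.
Multiplying a kernel by $\omega$ at most doubles this norm, and restricting it to a product set does not increase it.
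Under the unitary change of variables induced by $\xi=\tan(\theta/2)$, the kernel $(1-e^{-\jj(\theta-\theta')})\kappa$ on $\cJ\times\cJ$ becomes, up to unimodular functions of each variable,
\[
\frac{\xi-\xi'}{2\pi(|\xi|+|\xi'|)^2}\qquad\text{on }L^2(\{\delta\le|\xi|\le1/\delta\},d\xi).
\]
The identity $\xi/(|\xi|+|\xi'|)^2=\int_0^\infty(t\xi e^{-t|\xi|})\,e^{-t|\xi'|}dt$ writes the first part as an integral of rank-one kernels.
By the Cauchy--Schwarz inequality in $t$, its norm $\|\cdot\|_*$ is at most
\[
\Big(\iint t^2\xi^2e^{-2t|\xi|}dt\,d\xi\Big)^{1/2}\Big(\iint e^{-2t|\xi|}dt\,d\xi\Big)^{1/2}=\frac1{\sqrt8}\int\frac{d\xi}{|\xi|}\le C\log\frac1\delta .
\]
The part containing $\xi'$ is treated in the same way, which proves the first bound in \eqref{eq:test}.
\end{IEEEproof}

\subsection{Properization Loss}

The two lemmas are now combined.
Lemma~\ref{lem:sep} bounds the number of intermediate eigenvalues of a pair of Toeplitz forms from above, and Lemma~\ref{lem:test}, applied to a one-parameter family of weights, bounds it from below.
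Reading eigenvalue counts from such a family is in the spirit of the determinant method for piecewise continuous symbols \cite{BW}.

\begin{theorem}\label{th:main}
There is an absolute constant $C_0$ such that, for all $M$, $N$, $0<a<b$, and $\eps>0$ with $L\triangleq\log(1/\eta)\ge2$,
\begin{equation}\label{eq:mainthm}
\frac{4M}{\pi^2}\big[L-C_0\log L\big]_+\big[\log N-C_0\log(L\log N)\big]_+\le d(N,\eps)\le2M\Big\lceil\frac2{\pi^2}\log(3N)\log\frac{4(b-a)}{a\eps}\Big\rceil .
\end{equation}
In particular, for fixed $a$ and $b$ and uniformly in $M$,
\[
d(N,\eps)=\Big(\frac4{\pi^2}+o(1)\Big)M\log N\,\log\frac1\eps
\]
as $N\to\infty$ and $\eps\to0$ with $\log\log(1/\eps)=o(\log N)$.
This loss is attained by the trimmed FRESH properizer.
\end{theorem}

\begin{IEEEproof}
Let $k$ be the ceiling in \eqref{eq:mainthm}.
If $k\ge N/2$, the upper bound follows from $d(N,\eps)\le MN$.
Otherwise, \eqref{eq:strong} and $\bm R_{\bm z}\succeq a\I$ show that the trimmed output of order $k$ is $\eps$-proper.

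For the lower bound, consider an operator as in Definition~\ref{def:d} with $m=M(N-D)$ outputs.
We may assume that both brackets in \eqref{eq:mainthm} are positive and that $D\le L\log N$.
If $C_0$ is large, the positivity of the brackets forces $L$ to exceed any prescribed absolute constant and $N>(L\log N)^{16}$.
In particular, $m\ge1$.
Pass to the isometric operator of Lemma~\ref{lem:sep}, with column space $\mathcal W$ and profile $p$.

First, two weights are constructed from $p$.
Put
\[
\tau=(100L\eta)^2,\qquad S_0=\log\frac1{8\tau},\qquad S_1=S_0-\log L=2L-3\log L-\log80000 .
\]
Since $L$ is large, $\tau<1/(2L)\le1/8$ and $S_1>0$.
By \eqref{eq:sep},
\begin{equation}\label{eq:leak}
\int_{\{p(-\theta)\ge1/(2L)\}}\|\w(\theta)\|^2d\mu\le\tau\|\w\|^2,\qquad\forall\w\in\mathcal W,
\end{equation}
and $p(\theta)\ge1/(2L)$ implies $p(-\theta)\le\tau$.
Hence $\cA=\{p\ge1/L\}$ and $\cB=-\cA$ are disjoint.
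On the remaining set $\cG$ we have $p(\theta)+p(-\theta)\le1/2$, so that \eqref{eq:profile} gives $\mu(\cG)\le2D/N$.
The function $\chi=\min\{1,[2Lp-1]_+\}$ equals $1$ on $\cA$ and $0$ on $\cB$, and it has Lipschitz constant at most $2LN$ by Bernstein's inequality.
Define
\[
\alpha(\theta)=\tau^{1-\chi(\theta)}\qquad\text{and}\qquad\beta(\theta)=\alpha(-\theta).
\]
Then $(\alpha,\beta)=(1,\tau)$ on $\cA$ and $(\alpha,\beta)=(\tau,1)$ on $\cB$.

Second, the eigenvalues of this pair are counted.
Choose a basis $f_1,\dots,f_N$ of $\mathcal P_N$ that is orthogonal for both $\alpha\,d\mu$ and $\beta\,d\mu$, and define $t_i$ by $\int\alpha|f_i|^2=e^{t_i}\int\beta|f_i|^2$.
The map $f(\theta)\mapsto f(-\theta)^*$ exchanges the two forms, so that the multiset of the $t_i$ is symmetric about zero.

Since $\beta\le1$, and $\beta=\tau$ outside the set in \eqref{eq:leak}, we have $\int\beta\|\w(\theta)\|^2d\mu\le2\tau\|\w\|^2$ on $\mathcal W$.
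The form $\int_\cG\|\w(\theta)\|^2d\mu$ on $\mathcal W$ has trace $qN\int_\cG p\,d\mu\le2qD/L$.
It is therefore at most $\|\w\|^2/2$ on a subspace of $\mathcal W$ of codimension at most $4qD/L$.
On that subspace, \eqref{eq:leak} gives
\[
\int\alpha\|\w(\theta)\|^2d\mu\ge\int_\cA\|\w(\theta)\|^2d\mu\ge\Big(\frac12-\tau\Big)\|\w\|^2\ge e^{S_0}\int\beta\|\w(\theta)\|^2d\mu .
\]
On $\mathbb C^{qN}$, the generalized eigenvalues of these two forms are the $e^{t_i}$, each repeated $q$ times.
By the min-max principle, at least $(N-D)/2-4D/L$ of the $t_i$ satisfy $t_i\ge S_0$.
By symmetry,
\begin{equation}\label{eq:count}
n_0\triangleq\#\{i:|t_i|<S_0\}\le(1+8/L)D .
\end{equation}

Third, $n_0$ is bounded from below.
Fix $|s|\le S_1$, put $v=\log(\alpha+e^s\beta)$, and normalize the $f_i$ in $L^2(e^vd\mu)$.
The projection $K_s$ onto $e^{v/2}\mathcal P_N$ has the kernel $e^{(v(\theta)+v(\theta'))/2}\sum_if_i(\theta)f_i(\theta')^*$.
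Define
\[
Z_s(\theta,\theta')=\sum_i\sqrt{\alpha(\theta)}\,f_i(\theta)\,\sqrt{e^s\beta(\theta')}\,f_i(\theta')^* .
\]
Both families $(\sqrt\alpha f_i)_i$ and $(\sqrt{e^s\beta}f_i)_i$ are orthogonal, with squared norms $e^{t_i}/(e^{t_i}+e^s)$ and $e^s/(e^{t_i}+e^s)$, respectively.
Thus the singular values of $Z_s$ are $1/(2\cosh((s-t_i)/2))$.
On $\cA\times\cB$ we have $K_s=\nu Z_s$, where
\[
\nu^2=(1+e^s\tau)(1+e^{-s}\tau)\le1+1/L .
\]
Write $Z_s=Z_s'+Z_s''$, where $Z_s'$ collects the $n_0$ terms with $|t_i|<S_0$.
Then $\|Z_s''\|\le e^{(|s|-S_0)/2}$.

The functions $v$ and $\chi$ are constant on $\cA$ and on $\cB$, so that their derivatives vanish almost everywhere outside $\cG$.
Also, $|v'|\le2LN\log(1/\tau)\le4L^2N$.
Hence Lemma~\ref{lem:test} applies with $R=4L^2\log N\le(L\log N)^3$, and
\[
\Lambda\triangleq\log(1/\delta)\ge\log N-15\log(L\log N).
\]
For its kernel $Y$, the inequalities $\|\nu Z_s'-Y\|_F^2\ge0$ and $|\langle Z_s'',Y\rangle|\le\|Z_s''\|\|Y\|_*$ give
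\[
\nu^2\|Z_s'\|_F^2\ge2\operatorname{Re}\langle K_s,Y\rangle-\|Y\|_F^2-2\nu\|Z_s''\|\|Y\|_* .
\]
Consequently, for every $|s|\le S_1$,
\[
\Big(1+\frac1L\Big)\sum_{|t_i|<S_0}\frac1{4\cosh^2((s-t_i)/2)}\ge\frac\Lambda{\pi^2}-C-C\Lambda e^{(|s|-S_0)/2}.
\]
Each summand has integral $1$ over $s\in\mathbb R$.
Integrating over $[-S_1,S_1]$ and using \eqref{eq:count}, we obtain
\[
\Big(1+\frac1L\Big)\Big(1+\frac8L\Big)D\ge2S_1\Big(\frac\Lambda{\pi^2}-C\Big)-C\Lambda\ge\frac4{\pi^2}(L-C\log L)\Lambda-CL .
\]
Since $L$ is large, it follows that $D\ge(4/\pi^2)(L-C\log L)(\Lambda-C)$.
The loss is $MD$, so that the lower bound holds for a sufficiently large $C_0$.
The asymptotic formula follows because $L-\log(1/\eps)$ depends only on $a$ and $b$.
\end{IEEEproof}

The asymptotic formula allows $\eps$ to tend to zero arbitrarily slowly, or as fast as any power of $1/N$.
For every sufficiently small fixed $\eps$, the theorem also shows that $d(N,\eps)$ is of order $M\log N$.
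In particular, no sequence of invertible LCL operators can make the largest circularity coefficient vanish uniformly on $\cS(a,b)$.

\section{Application to Signal Estimation and Presence Detection Problems}

In this section, the two problems of \cite[Sections~IV and V]{YC} are revisited to quantify the cost of ignoring the complementary covariance.
The signal $\bm x$ is taken from a process in $\cS(0,b)$, and $\bm n$ is proper white noise of variance $\sigma^2$, independent of $\bm x$.
The post-processors use the exact covariance matrix, since the masked one has no uniform accuracy, as noted after Theorem~\ref{th:ach}.

\subsection{Signal Estimation}

Apply an isometric operator with $MN$ outputs to $\bm x+\bm n$, form the strictly linear minimum mean-squared error estimate of the transformed signal $\bm y$, and invert the operator.
Let $\mathcal E_N$ be the mean-squared error per sample in excess of that of the optimal LCL estimator of $\bm x$.

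\begin{corollary}
For the asymptotic FRESH properizer, $\mathcal E_N\le b^2\log(3N)/(\sigma^2N)$ for every signal in $\cS(0,b)$.
For every isometric operator with $MN$ outputs, some signal in $\cS(0,b)$ has $\mathcal E_N\ge\sigma^4b^2\log N/(16\pi^2(\sigma^2+b)^3N)$.
\end{corollary}

\begin{IEEEproof}
The operator preserves error norms and keeps the noise proper and white.
Put $\bm R=\sigma^2\I+\bm R_{\bm y}$ and $\bm B=\Rt_{\bm y}(\bm R^*)^{-1}\Rt_{\bm y}^\Hm$.
The two error covariance matrices are $\sigma^2\I-\sigma^4\bm R^{-1}$ and $\sigma^2\I-\sigma^4(\bm R-\bm B)^{-1}$.
Here $\bm R-\bm B$ is a Schur complement of the augmented covariance matrix of the observation, so that $\sigma^2\I\preceq\bm R-\bm B\preceq\bm R\preceq(\sigma^2+b)\I$.
Hence
\[
\mathcal E_N=\frac{\sigma^4}{MN}\int_0^1\tr\big((\bm R-t\bm B)^{-2}\bm B\big)dt
\]
lies between $\sigma^4|\Rt_{\bm y}|^2/(\sigma^2+b)^3$ and $|\Rt_{\bm y}|^2/\sigma^2$.
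It remains to apply Theorems~\ref{th:ach} and \ref{th:weak}.
\end{IEEEproof}

\subsection{Signal Presence Detection}

Now let $\bm x$ and $\bm n$ be Gaussian, and let the observation be $\bm n$ under the null hypothesis and $\bm x+\bm n$ under the alternative.
Let $\bm z$ be the output of the trimmed FRESH properizer of order $k$.

\begin{corollary}
Suppose that $\eps_k\triangleq4(b/\sigma^2)e^{-k/\ell}\le1/2$.
For every detector based on $\bm z$, modeling $\bm z$ as proper Gaussian with its true covariance matrix leaves the false alarm probability unchanged and changes the miss probability by at most $\eps_k\sqrt{MN}$.
The trimming reduces the Kullback--Leibler divergence of the alternative from the null by at most $2Mkb/\sigma^2$.
\end{corollary}

\begin{IEEEproof}
Under the null, $\bm z$ is proper.
Under the alternative, its circularity coefficients $c_i$ are at most $\eps_k$ by Theorem~\ref{th:ach}.
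The divergence of its law from the proper model is $-\frac12\sum_i\log(1-c_i^2)\le MN\eps_k^2$, and Pinsker's inequality gives the first claim.
The divergence between the hypotheses is $\frac12\sum_i(\lambda_i-1-\log\lambda_i)$, where $\lambda_i\in[1,1+b/\sigma^2]$ are the eigenvalues of the real covariance matrix under the alternative, normalized by that of the noise.
Trimming compresses this matrix to a subspace of codimension $4Mk$.
By Cauchy interlacing, the sum decreases by no more than its $4Mk$ largest terms, each of which is at most $b/\sigma^2$.
\end{IEEEproof}

Thus, for fixed $M$, $b$, and $\sigma^2$, discarding $\mathcal O(\log^2N)$ dimensions makes the proper model accurate within $1/N$ for all detectors simultaneously.

\section{Conclusions}

In this paper, the limits of properizing a finite block of an SOCS random process from its cycle period alone have been studied.
The asymptotic FRESH properizer is minimax optimal in the weak norm among norm-preserving LCL operators, up to an absolute factor.
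After trimming, it controls every circularity coefficient with a loss of dimension that is asymptotically minimal among all LCL operators, including the constant $4/\pi^2$.
Three questions are left open: the exact constant for the weak norm, the exact coefficient of $\log N$ in $d(N,\eps)$ for fixed $\eps$, and the sharp asymptotics of $d(N,\eps)$ when $\log(1/\eps)$ grows like a power of $N$.

\end{document}
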